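# The inverse problem of iterative differential Galois theory for non-reduced groups of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maurischat determined which infinitesimal group schemes are Galois groups over a given iterative differential field $F$. We treat affine group schemes $G$ of any dimension. We show that the quotient of $G$ by its largest smooth normal subgroup is governed by the purely inseparable extensions $F_{[\ell]}$, viewed as differential modules. For $F$ of finite transcendence degree over algebraically closed constants, we deduce necessary and sufficient realisability criteria. They cover every $G$ when $F$ is separably closed or pseudo algebraically closed, and large classes of $G$ for arbitrary $F$. We also prove that the least transcendence degree of an $m$-variate iterative differential field realising $G$ is $m+\dim\operatorname{Lie}G-\dim G$.

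## 1. Introduction

We use the setting of [M2]. Thus $(F,\theta)$ is a field of characteristic $p>0$ with a non-degenerate $m$-variate iterative derivation (an *ID-field*), and its field of constants $K=C_F$ is perfect. A *group* is an affine group scheme of finite type over $K$, and subgroups are closed subgroup schemes. A group is *realisable* over $F$ if it is the Galois group scheme of a Picard–Vessiot (PV) ring over $F$. These rings are called PPV-rings in [M2].

Let $J_\ell$ be the set of nonzero $\mathbf j\in\mathbb N^m$ with all $j_i<p^\ell$. For an ID-module $M$, of any dimension, put
$$M_\ell=\bigcap_{\mathbf j\in J_\ell}\ker\theta^{(\mathbf j)}.$$
Then $F_{[\ell]}=(F_\ell)^{1/p^\ell}$ is the largest purely inseparable ID-extension of $F$ of exponent at most $\ell$.

### Known results

* **Infinitesimal groups.** An infinitesimal group of height $\le\ell$ is realisable if and only if it is a quotient of a certain group built from the constants of $F_{[\ell]}\otimes_FF_{[\ell]}$. This is the main theorem of Maurischat [M2, Thm. 4.5].
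* **Finite groups.** Suppose $F_{[\ell]}/F$ is a PV-extension for some $\ell$ at least the height of $G^0$. Then a finite $G$ is realisable if and only if $G=G^0\times G_{\rm red}$ with both factors realisable [M3, Thm. 5.1].
* **Smooth groups.** Let $K$ be algebraically closed and $m=1$. All smooth groups are realisable over $K(t)$, by Matzat and van der Put [MP2, Thm. 8.8]. Maurischat [M4] extended this to every finitely generated $F$. Over function fields in one variable, Ernst [E] solved all embedding problems of smooth groups with smooth kernel.
* **A restriction.** If $F_1=F^p$, only smooth groups occur (dos Santos [dS], Maurischat [M1, Cor. 11.7]).

I know of no earlier criterion for non-reduced groups of positive dimension when $F_1\ne F^p$.

### New results

For a group $G$, put $N_0=G$, and let $N_{i+1}$ be the largest normal subgroup of $G$ contained in $(N_i)_{\rm red}$. This is the kernel of the action on $G/(N_i)_{\rm red}$. The chain stabilises at the largest smooth normal subgroup $S$ of $G$. Let $h_i\ge0$ be minimal such that $x^{p^{h_i}}=0$ for all nilpotent $x\in K[N_i]$. Define
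$$\bar G=G/S,\qquad \ell(G)=\sum_i h_i .$$
If $G$ is infinitesimal, then $\bar G=G$ and $\ell(G)$ is its height. Groups of positive dimension can also satisfy $\bar G=G$; an example is $\alpha_p\rtimes\mathbb G_m$.

Let $\mathcal S_\ell$ be the class of subquotients of direct sums of the ID-modules $F_{[\ell]}^{\otimes n}$, $n\ge0$. Tensor powers are taken over $F$.

**Theorem A.** *Let $R$ be a PV-ring over $F$ with group $G$, and let $\ell=\ell(G)$. Then $R^S$ is contained in a PV-ring of a finite-dimensional module in $\mathcal S_\ell$. Consequently, a group with no nontrivial smooth normal subgroup is realisable if and only if it is a quotient of the Galois group of such a PV-ring.*

An *ID-torsor* under $G$ is a $G$-torsor $\operatorname{Spec}R$ over $F$ together with a $G$-equivariant extension of $\theta$ to $R$. It is a *PV-torsor* if $R$ is a PV-ring with group $G$. A *lift* of a $G/N$-torsor $Q$ is a $G$-torsor $P$ with an isomorphism $P/N\cong Q$. For ID-torsors this isomorphism must respect $\theta$.

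Call a smooth connected normal subgroup $N\subset G$ *admissible* if it contains a smooth connected unipotent subgroup $V$, normal in $G$, such that $(N/V)_{\bar K}$ is generated by tori. This holds whenever the unipotent radical of $N$ is normal in $G$.

A field is *PAC* (pseudo algebraically closed) if every geometrically integral variety over it has a rational point. It is *large* if rational points are dense in every smooth irreducible variety that has one. Separably closed fields are PAC, and PAC fields are large.

**Theorem B.** *Assume that $\operatorname{trdeg}(F/K)$ is at most countable. Let $N$ be a smooth connected normal subgroup of a group $G$, and let $Q$ be a PV-torsor under $G/N$. Then $Q$ lifts to a PV-torsor under $G$ in each of these cases:*

* *(a) $N$ is unipotent;*
* *(b) $Q$ lifts to an ID-torsor, and either $N$ is admissible or $F$ is large;*
* *(c) $F$ is PAC.*

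Taking $N=G$ shows that every smooth connected group is realisable over every such $F$, for any perfect $K$.

Now let $K$ be algebraically closed and $\operatorname{trdeg}(F/K)$ finite. Then $F_{[\ell]}$ has finite dimension $([F:F^p]/p^m)^\ell$ over $F$. Define
$$\Gamma_\ell=\text{the Galois group of the ID-module }F_{[\ell]}.$$
If $F_{[\ell]}/F$ is a PV-extension, then $\Gamma_\ell=\underline{\operatorname{Gal}}(F_{[\ell]}/F)$. Each quotient map $\pi:\Gamma_\ell\to\bar G$ determines a PV-torsor $Q_\pi$ under $\bar G$.

**Theorem C.** *Let $K$ be algebraically closed and $\operatorname{trdeg}(F/K)$ finite. Let $G$ be any group and $\ell=\ell(G)$. A necessary condition for $G$ to be realisable over $F$ is*
$$\bar G\ \text{ is a quotient of }\ \Gamma_\ell.\tag{$*$}$$

1. *Let $F$ be PAC. Then $G$ is realisable if and only if, for some $\pi$, the finite Galois extension $Q_\pi/\bar G^0$ embeds in a Galois field extension with group $\pi_0(G)$, compatibly with $\pi_0(G)\to\pi_0(\bar G)$. In particular, $(*)$ is sufficient for every connected $G$.*
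2. *A connected $G$ is realisable over $F^{\rm sep}$ if and only if $\bar G$ is a quotient of $\Gamma_\ell^0$.*
3. *For arbitrary $F$ and connected $G$, condition $(*)$ is sufficient in each of these cases: $S$ is unipotent; $G$ is trigonalizable (for example commutative or unipotent); $G\to\bar G$ splits and $S$ is admissible.*
4. *Suppose that $S^0$ is admissible or that $F$ is large. Then $G$ is realisable if and only if some $Q_\pi$ lifts to a connected ID-torsor under $G$.*

By §2.2, the lifting condition in (4) only asks for compatible lifts of ordinary torsors over the fields $F_j$.

As an illustration, let $F=K(t,t^\beta)$ with $\beta\in\mathbb Z_p\setminus\mathbb Q$. Here $\Gamma_\ell=\mu_{p^\ell}$ by [M3, §5]. So a connected $G$ is realisable over $F^{\rm sep}$ exactly when $G_{\rm red}$ is normal and $G/G_{\rm red}\cong\mu_{p^n}$ for some $n\geq 0$.

**Theorem D.** *Let $K$ be algebraically closed, $m\ge1$, and $G$ any group. Among the non-degenerate $m$-variate ID-fields with constants $K$ over which $G$ is realisable, the least transcendence degree over $K$ is*
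$$m+\dim\operatorname{Lie}G-\dim G.$$

Section 8 shows that in Theorem C(4) neither the lifting condition nor the hypothesis can be dropped. If $S^0$ is not admissible and $F$ is not large, I do not obtain a complete criterion over $F$ itself. The fields constructed for Theorem D are in general not finitely generated.

## 2. Preliminaries

**2.1. PV theory.** We use the Galois correspondence [M2, Thm. 3.5] and the isomorphism $R\otimes_FR\cong R\otimes_KK[G]$. A PV-ring is the ring of differentially finite elements of its fraction field [M2, Prop. 3.1]. If $K$ is algebraically closed, every finite-dimensional ID-module has a PV-ring, unique up to isomorphism.

We also use the equivalence of the usual definitions of PV-extensions [T, AM]. It says that an ID-domain generated over $F$ by a fundamental matrix and its inverse determinant is a PV-ring if and only if its fraction field has constants $K$.

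It follows that *an ID-torsor $\operatorname{Spec}R$ is a PV-torsor if and only if $R$ is a domain and $\operatorname{Quot}R$ has constants $K$.* Indeed, embed $G$ in $\mathrm{GL}_n$. Hilbert 90 gives an equivariant closed immersion $\operatorname{Spec}R\to \mathrm{GL}_{n,F}$. The corresponding matrix $Y$ is fundamental, because $\theta(Y)Y^{-1}$ is invariant. The Galois group is $G$ because $R\otimes_FR\cong R\otimes_KK[G]$ has constants $K[G]$.

A PV-torsor $P$ is a regular scheme. Indeed, it is smooth over $P/G_{\rm red}$, which is integral and finite over $F$.

**2.2. Chains of forms.** We recall the standard dictionary (compare [MP1]). We have $[F:F_j]=p^{mj}$ by [M2, Rem. 2.1]. By Jacobson density and a dimension count, the identity and the $\theta^{(\mathbf i)}$, $\mathbf i\in J_j$, form an $F$-basis of $\operatorname{End}_{F_j}(F)$. Morita equivalence then gives
$$M=F\otimes_{F_j}M_j$$
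for every ID-module $M$. Conversely, a decreasing chain of $F_j$-forms $M_j$ of a vector space $M$ defines an ID-structure. For $\mathbf i\in J_j$, one lets $\theta^{(\mathbf i)}$ act on the first factor of $F\otimes_{F_j}M_j$.

So an ID-torsor is the same as a sequence of torsors $P_j$ over $F_j$ with isomorphisms $P_{j+1}\otimes_{F_{j+1}}F_j\cong P_j$. We say that two iterative derivations *agree to level $\ell$* if their components indexed by $J_\ell$ coincide.

**Lemma 2.3.** *Let $K$ be algebraically closed, and let $G\to H$ be a quotient map with finite étale kernel. Every connected $G$-torsor $P$ lifting a PV-torsor $Q$ under $H$ is naturally a PV-torsor.*

*Proof.* Since $P\to Q$ is étale, $\theta$ extends uniquely to $P$. By uniqueness the extension is iterative and equivariant. The scheme $P$ is regular and connected, hence integral. Its function field is finite over that of $Q$, so its constants are algebraic over $K$. ∎

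**Lemma 2.4.** *Let $E/K$ be a field extension of at most countable transcendence degree. Let $\mathcal C$ be a nonempty set of $K$-linear iterative derivations of $E$. Suppose that for all $\theta\in\mathcal C$, $\ell\ge0$ and $f\in E\setminus K$, some $\theta'\in\mathcal C$ agrees with $\theta$ to level $\ell$ and satisfies $\theta'(f)\ne f$.*

*Then there is an iterative derivation $\theta_\infty$ whose constants are algebraic over $K$ and which, to each level, agrees with some member of $\mathcal C$.*

*Proof.* We construct $\theta_n\in\mathcal C$, strictly increasing integers $\ell_n$, and increasing countable subfields $E^n$, with $E^n$ stable under $\theta_n$. Start with any $\theta_0$ and $\ell_0$, and let $E^0$ contain a transcendence basis of $E/K$.

At step $n$, take $f_n\in E^{n-1}\setminus K$. Choose $\theta_n$ agreeing with $\theta_{n-1}$ to level $\ell_{n-1}$, with $\theta_n(f_n)\neq f_n$. Choose $\ell_n$ so that $\theta_n^{(\mathbf j)}(f_n)\ne0$ for some $\mathbf j\in J_{\ell_n}$. Let $E^n$ be the $\theta_n$-stable field generated by $E^{n-1}$. By diagonal enumeration, we can arrange that the $f_n$ exhaust $E'\setminus K$, where $E'=\bigcup E^n$.

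Each component of $\theta_n$ is eventually independent of $n$. The limit $\theta_\infty$ is an iterative derivation. It preserves $E'$, and $C_{E'}\subset K\subset C_E$.

As for any ID-subfield, $E'$ and $C_E$ are linearly disjoint over $C_{E'}$. Hence $E'K$ and $C_E$ are linearly disjoint over $K$. Since $E/E'K$ is algebraic, so is $C_E/K$. ∎

## 3. Proof of Theorem A

For an ID-module $M$, let $\Phi(M)$ be the group $M_1$ with scalar multiplication $c*x=c^px$ and operators $\theta^{(\mathbf j)}_{\Phi(M)}=\theta_M^{(p\mathbf j)}$. This is an ID-module over $F$. The verification uses three facts:

* $\theta^{(p\mathbf j)}(c^p)=\theta^{(\mathbf j)}(c)^p$;
* $\theta^{(\mathbf i)}$ vanishes on $M_1$ unless $p\mid\mathbf i$;
* $\binom{p\mathbf i+p\mathbf j}{p\mathbf i}\equiv\binom{\mathbf i+\mathbf j}{\mathbf i}\pmod p$.

**Lemma 3.1.** $\Phi(\mathcal S_a)\subset\mathcal S_{a+1}$.

*Proof.* Since $M=F\otimes_{F_1}M_1$, the functor $\Phi$ is exact and commutes with direct sums. The natural map
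$$\Phi(M)\otimes_F\Phi(M')=M_1\otimes_{F^p}M'_1\longrightarrow M_1\otimes_{F_1}M'_1=\Phi(M\otimes_FM')$$
is a surjection of ID-modules. Also $x\mapsto x^p$ identifies $F_{[a+1]}$ with $\Phi(F_{[a]})$, because $(F_{[a]})_{[1]}=F_{[a+1]}$ [M2, Prop. 4.1].

Thus $\Phi(F_{[a]}^{\otimes n})$ is a quotient of $F_{[a+1]}^{\otimes n}$ for $n\ge1$. Finally, $\Phi(F)\cong F_{[1]}\subset F_{[a+1]}$. ∎

Let $R$ be a PV-ring with group $G$. Put $P=\operatorname{Spec}R$ and $E=\operatorname{Quot}R$. Let $A_a$ be the sum of all ID-submodules of $R$ that belong to $\mathcal S_a$. Then $A_a\in\mathcal S_a$, and $A_a$ is an $F$-subalgebra because $\mathcal S_a$ is closed under tensor products.

The coaction $R\to R\otimes_KK[G]$ is an ID-homomorphism into a direct sum of copies of $R$. Hence $A_a$ is $G$-stable, and the kernel $Z_a$ of the action of $G$ on $A_a$ is normal. The Galois correspondence gives $E^{Z_a}=\operatorname{Quot}A_a$.

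The set $\{x\in R:x^p\in A_a\}$ is an ID-submodule, and $x\mapsto x^p$ embeds it in $\Phi(A_a)$. Lemma 3.1 gives
$$x\in R,\quad x^p\in A_a\quad\Longrightarrow\quad x\in A_{a+1}.\tag{1}$$

**Claim.** If $Z_a\subset N_i$, then $Z_{a+h_i}\subset N_{i+1}$.

Put $M=(N_i)_{\rm red}$ and $q=p^{h_i}$. Let $\rho$ be the coaction of $N_i$, and let $r\in R^M$. Then $\rho(r)-r\otimes1$ lies in $R\otimes I$, where $I$ is the nilradical of $K[N_i]$. Taking $q$-th powers gives
$$r^q\in R^{N_i}\subset\operatorname{Quot}A_a.$$
Write $r^q=u/v$ with $u,v\in A_a$. Then $(rv)^q=uv^{q-1}\in A_a$, so $rv\in A_{a+h_i}$ by (1). Hence $Z_{a+h_i}$ fixes $r$.

The scheme $P/M$ is finite over the affine scheme $P/N_i$, so it equals $\operatorname{Spec}R^M$. Since $P\to P/M$ is an $M$-torsor, any subgroup fixing $R^M$ lies in $M$. Thus the normal subgroup $Z_{a+h_i}$ lies in $M$, and hence in $N_{i+1}$. This proves the claim.

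Starting from $Z_0\subset N_0$, we obtain $Z_\ell\subset S$. Therefore $R^S\subset\operatorname{Quot}A_\ell$.

The field $\operatorname{Quot}A_\ell$ is finitely generated over $F$, so it is generated by a finite-dimensional ID-submodule $W\subset A_\ell$. The ID-submodule $R\otimes_FW$ of $R\otimes_FR\cong R\otimes_KK[G]$ has a basis of constants, because $R$ is ID-simple. So $R$ contains a PV-ring $R'$ of $W$.

Multiplication $R\otimes_FW\to R$ sends the constant basis into $K$, which shows that $W\subset R'$. Hence $R^S\subset\operatorname{Quot}R'$. The elements of $R^S$ are differentially finite, so $R^S\subset R'$. The last assertion of Theorem A follows from the Galois correspondence. ∎

## 4. Lifting torsors

We use the following facts about a smooth connected affine group $\mathcal N$ over an infinite field $k$ of characteristic $p$.

**(G1)** The subgroup generated by the $k$-tori is normal with unipotent quotient [CGP, Prop. A.2.11]. So if $\mathcal N_{\bar k}$ is generated by tori, then $\mathcal N$ is generated by $k$-tori and is unirational.

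**(G2)** If $\mathcal N$ is commutative and killed by $p$, there is an exact sequence
$$0\to\mathcal N\to\mathbb G_a^r\xrightarrow{\ \varphi\ }\mathbb G_a\to0,$$
where $\varphi$ is an additive polynomial with nonzero linear part $\varphi_0$ [CGP, Prop. B.1.13].

**(G3)** Weil restriction along a finite field extension preserves smooth connected affine groups [CGP, §A.5].

**Lemma 4.1.** *Let $N\subset G$ be normal, smooth, connected, commutative and killed by $p$. Let $Q=(Q_j)$ be an ID-torsor under $G/N$. Then $Q_0$ has a lift, and every lift of $Q_j$ descends to a lift of $Q_{j+1}$. In particular, $Q$ lifts to an ID-torsor.*

*Proof.* Consider a $G/N$-torsor over an infinite field $k\supset K$, and let $\mathcal N$ be the corresponding twist of $N$. The obstruction to lifting lies in $H^2(k,\mathcal N)$. If it vanishes, the isomorphism classes of lifts form a principal homogeneous set under $H^1(k,\mathcal N)$, compatibly with field extension [Gi, Ch. IV]. By (G2),
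$$H^2(k,\mathcal N)=0,\qquad H^1(k,\mathcal N)=k/\varphi(k^r).$$

So all $Q_j$ have lifts. It remains to show that $H^1(k,\mathcal N)\to H^1(k',\mathcal N)$ is surjective for $k=F_{j+1}$ and $k'=F_j$. Given $b\in k'$, choose $a\in k'^r$ with $\varphi_0(a)=b$. Since $k'^p\subset k$, we have $b-\varphi(a)\in k$. ∎

**Lemma 4.2.** *Let $k\supset K$ be PAC, and let $N\subset G$ be smooth and normal. Every $G/N$-torsor $Q$ over $k$ has a lift. If $N$ is connected, any two lifts are isomorphic.*

*Proof.* Embed $G$ in $\mathrm{GL}_n$. The quotient of $(\mathrm{GL}_n/N)\times Q$ by the diagonal action of $G/N$ is a form of $\mathrm{GL}_n/N$. It is geometrically integral, so it has a $k$-point. Such a point is an equivariant map $Q\to\mathrm{GL}_n/N$. Pulling back $\mathrm{GL}_n\to\mathrm{GL}_n/N$ gives a lift.

The isomorphisms between two lifts form a torsor under a form of $N$. If $N$ is connected, this torsor is geometrically integral and so has a point. ∎

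Algebraic extensions of PAC fields are PAC [FJ, Cor. 11.2.5], and algebraic extensions of large fields are large [P]. Since $F_j$ is algebraic over $F^{p^j}\cong F$, both properties pass from $F$ to every $F_j$.

## 5. Proof of Theorem B

**Proposition 5.1.** *In the setting of Theorem B, let $(P,\theta)$ be an ID-torsor lifting $Q$. Assume one of the following:*

* *(i) $N_{\bar K}$ is generated by tori;*
* *(ii) $N$ is commutative and killed by $p$;*
* *(iii) $F$ is large.*

*Then the same torsor $P$ carries an ID-structure that lifts that of $Q$ and makes $P$ a PV-torsor.*

*Proof.* Write $P=\operatorname{Spec}R$ and $Q=\operatorname{Spec}B$. The map $P\to Q$ is smooth with geometrically integral fibres. So $R$ is a domain, and $\operatorname{Quot}B$ is algebraically closed in $E=\operatorname{Quot}R$.

Let $\mathcal C$ be the set of ID-structures on $P$ lifting that of $Q$. We verify the hypothesis of Lemma 2.4. This suffices: the resulting $\theta_\infty$ belongs to $\mathcal C$, and its constants, being algebraic over $K$, lie in $\operatorname{Quot}B$ and hence in $K$.

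Fix $\theta\in\mathcal C$, a level $\ell$, and $f=r/s\in E\setminus K$ with $r,s\in R$. We may assume $\theta(f)=f$. Then $f\notin\operatorname{Quot}B$.

Let $\mathcal N_j$ be the $F_j$-group scheme of $G$-equivariant $B_j$-automorphisms of $R_j$. It is a form of $N$, and $\mathcal N_j\otimes_{F_j}F=\mathcal N_0$. For $g\in\mathcal N_\ell(F_\ell)$, the structure $g\theta g^{-1}$ lies in $\mathcal C$ and agrees with $\theta$ to level $\ell$.

Let $Z\subset\mathcal N_0$ be the closed subscheme defined by
$$g(r)\,s=r\,g(s).$$
It contains the identity. Moreover $Z\ne\mathcal N_0$. Otherwise the isomorphism $\mathcal N_0\times_F P\cong P\times_QP$ would give $r\otimes s=s\otimes r$ in $R\otimes_BR$, and so $f\in\operatorname{Quot}B$.

**Case (i).** Let $\Omega$ be an algebraic closure of $\operatorname{Quot}(E[[\mathbf T]])$. We first show that the additive subgroup
$$\{(a,\theta(a)):a\in F_\ell\}$$
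is Zariski dense in $\Omega^2$. Otherwise a nonzero additive polynomial would vanish on it. But the field embeddings $a\mapsto a^{p^i}$ and $a\mapsto\theta(a)^{p^j}$ are pairwise distinct, as one sees at any nonconstant $a$. This contradicts Dedekind's lemma.

By (G1), there is a dominant morphism $c:U\to\mathcal N_\ell$ with $U$ open in some $\mathbb A^n_{F_\ell}$. Consider the rational function
$$\psi(z)=\frac{c(z)(r)}{c(z)(s)}\in E(z_1,\dots,z_n).$$
Suppose that $c(a)(f)$ is $\theta$-constant for every $a\in U(F_\ell)$. Then $\psi^\theta(\theta(a))=\psi(a)$, where $\psi^\theta$ is obtained by applying $\theta$ to the coefficients. By density, $\psi^\theta(w)=\psi(z)$ identically in independent variables $z,w$. Thus $\psi$ does not depend on $z$.

Since $c$ is dominant and $\mathcal N_\ell$ is smooth, the function $g\mapsto g(f)$ is constant on $\mathcal N_0$. Its value at the identity is $f$, so $Z=\mathcal N_0$, a contradiction.

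Hence $g(f)$ is nonconstant for some $g\in\mathcal N_\ell(F_\ell)$. Take $\theta'=g^{-1}\theta g$.

**A first-order test for the other cases.** Put $k=F_{\ell+1}$, $k'=F_\ell$, $\mathcal N=\mathcal N_{\ell+1}$, $\mathfrak n=\operatorname{Lie}\mathcal N$ and $q=p^\ell$. The restriction $\partial$ of $\theta^{(q,0,\dots,0)}$ to $R_\ell=k'\otimes_kR_{\ell+1}$ is a derivation killing $R_{\ell+1}$. By [M2, Rem. 2.1], there is $x\in k'$ with $\partial x=1$.

Choose $0\ne h\in F[\mathcal N_0]$ vanishing on $Z$. Since $\mathcal N_0$ is smooth and connected, $h$ has a nonzero initial form $h_d$ at the identity. It is a homogeneous polynomial of some degree $d$ on $\mathfrak n\otimes_kF$. As $k$ is infinite, we can fix $v\in\mathfrak n$ with $h_d(v)\ne0$.

Let $\theta'\in\mathcal C$ agree with $\theta$ to level $\ell$, and define $\partial'$ from $\theta'$ as above. Then $\partial'-\partial\in\mathfrak n\otimes_kk'$. We claim that
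$$h_d(\partial'-\partial)\ne0\quad\Longrightarrow\quad\theta'(f)\ne f.\tag{2}$$

Set $T_2=\dots=T_m=0$, and extend $\theta$ and $\theta'$ to continuous $T_1$-linear automorphisms of $R[[T_1]]$. Then $\gamma=\theta'\theta^{-1}$ is equivariant and trivial on $B[[T_1]]$, so it defines a point of $\mathcal N_0(F[[T_1]])$. Evaluating on $R_\ell$ gives
$$\gamma\equiv1+T_1^q(\partial'-\partial)\pmod{T_1^{q+1}}.$$
Hence
$$h(\gamma)\equiv T_1^{qd}\,h_d(\partial'-\partial)\pmod{T_1^{qd+1}}.$$
If $\theta'(f)=f$, then $\gamma$ fixes $f$. So $\gamma$ lies in $Z$ and $h(\gamma)=0$. This proves (2).

For a $k$-algebra $A$ and $g\in\mathcal N(k'\otimes_kA)$, put
$$\lambda(g)=g\partial g^{-1}-\partial\in\mathfrak n\otimes_kk'\otimes_kA.$$
Let $\varepsilon^2=0$ and $e=1+\varepsilon\partial$. Conjugation by $e$ acts on points of $\mathcal N$ by applying $e$ to their coordinates. Therefore
$$1+\varepsilon\lambda(g)=g\cdot e(g)^{-1}.\tag{3}$$
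In particular, the differential of $\lambda$ at the identity is $-1\otimes\partial$ on $\mathfrak n\otimes_kk'$.

**Case (ii).** Write $\mathcal N=\ker\varphi$ as in (G2), so that $\mathfrak n=\ker\varphi_0$. Since $\varphi_0(xv)=0$ and $x^p\in k$, we have $\varphi(xv)\in k$. The map $\varphi$ is smooth and surjective, so there is a vector $a$ over the separable closure $k_s$ with $\varphi(a)=\varphi(xv)$. Put
$$g=xv-a\in\mathcal N(k'\otimes_kk_s).$$

For $\sigma\in\operatorname{Gal}(k_s/k)$, we have $\sigma(g)-g\in\mathcal N(k_s)$. Hence $g(R_{\ell+1}\otimes_kk_s)$ is a Galois-stable subalgebra of $R_\ell\otimes_kk_s$. It descends to a $G$-stable $k$-form $R'_{\ell+1}$ of $R_\ell$ that lifts $Q_{\ell+1}$.

By Lemma 4.1, the chain $R_0\supset\dots\supset R_\ell\supset R'_{\ell+1}$ extends to an infinite chain of lifts. This defines $\theta'\in\mathcal C$ agreeing with $\theta$ to level $\ell$. Over $k_s$ we have $\partial'=g\partial g^{-1}$, so (3) gives
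$$\partial'-\partial=-\partial(xv-a)=-v.$$
Now (2) applies.

**Case (iii).** By (G3), $\mathcal M=\operatorname{Res}_{k'/k}\mathcal N_{k'}$ is smooth and connected. The function $h_d\circ\lambda\in F\otimes_kk[\mathcal M]$ is nonzero, because its degree $d$ term at the identity takes the value $h_d(-v)$ on the tangent vector $xv$.

Since $k$ is large, $\mathcal M(k)=\mathcal N(k')$ is dense in $\mathcal M$. Choose $g\in\mathcal N(k')$ with $h_d(\lambda(g))\ne0$, and apply (2) to $\theta'=g\theta g^{-1}$. ∎

*Proof of Theorem B.* (a) We induct on $\dim N$. For $N\ne1$, let $N'$ be the subgroup generated by commutators and $p$-th powers. It is smooth and connected. It differs from $N$, because $N$ has a quotient $\mathbb G_a$.

The subgroup $N'$ is the schematic image of a word map $N^r\to N$ for large $r$. Word maps commute with conjugation by $G$, and schematic images commute with the flat base change $G\to\operatorname{Spec}K$. So $N'$ is normal in $G$, even if $G$ is non-reduced.

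Lemma 4.1 and Proposition 5.1(ii) lift $Q$ to a PV-torsor under $G/N'$. Now apply the induction hypothesis to $N'$.

(b) If $F$ is large, use Proposition 5.1(iii). If $N$ is admissible and $P$ is an ID-lift, apply Proposition 5.1(i) to $P/V$. Then apply (a) to $V$.

(c) By Lemma 4.2, every $Q_j$ has a lift $P_j$, and $P_{j+1}\otimes F_j\cong P_j$ as lifts. So $Q$ has an ID-lift, and (b) applies. ∎

## 6. Proof of Theorem C

A finite-dimensional module in $\mathcal S_\ell$ belongs to the Tannakian category generated by $F_{[\ell]}$. So its PV-ring embeds in that of $F_{[\ell]}$. By Theorem A, every PV-torsor $P$ under $G$ therefore satisfies $P/S\cong Q_\pi$ for some $\pi$. Since $P$ is connected, this proves the necessity of $(*)$ and of the conditions in (1) and (4).

Below we use that a $G$-torsor $P$ is connected if and only if $P/G^0$ is.

**(4)** Let $P$ be a connected ID-lift of $Q_\pi$. By Lemma 2.3, $P/S^0$ is a PV-torsor. Apply Theorem B(b) with $N=S^0$.

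**(1)** The given Galois extension and $Q_\pi$ together define a torsor under
$$\bar G\times_{\pi_0(\bar G)}\pi_0(G)=G/(S\cap G^0).$$
The group $S\cap G^0$ is smooth, so Lemma 4.2 lifts this torsor to a $G$-torsor $P$. The quotient $P/G^0$ is the spectrum of the given field, so $P$ is connected. By Lemma 2.3, $P/S^0$ is a PV-torsor. Apply Theorem B(c).

**(2)** Separable algebraic extensions preserve $[F:F^p]$. Comparing degrees gives $(F^{\rm sep})_{[\ell]}=F^{\rm sep}\otimes_FF_{[\ell]}$. The Galois group of this module over $F^{\rm sep}$ is $\Gamma_\ell^0$. Apply (1) to $F^{\rm sep}$.

**(3)** If $G\to\bar G$ splits, the splitting induces an ID-lift of $Q_\pi$. So the third case follows from (4).

Next let $V$ be any smooth unipotent normal subgroup of the connected group $G$. The finite étale $p$-group $V/V^0$ is central in $G/V^0$. We have $H^2(F,V/V^0)=0$, because $F$ has $p$-cohomological dimension at most one. By Lemma 2.3 and Theorem B(a), every PV-torsor under $G/V$ lifts to a PV-torsor under $G$. This settles the case of unipotent $S$.

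Finally let $G$ be trigonalizable. Over an algebraically closed field, such a group is a semidirect product $U\rtimes D$ of its largest unipotent normal subgroup and a diagonalizable group [Mi, Ch. 16]. Applying this also to $S$ shows that $S\cap U$ is smooth. By the previous paragraph, we may divide by it and assume $S\cap U=1$.

Then $S$ is diagonalizable and normal in a connected group, hence central. The diagonalizable group $SD$ meets $U$ trivially, so $S\subset D$. The torus $S^0$ is a direct factor of $D$, and so $G\cong S^0\times G/S^0$. By Theorem B(b), it suffices to realise
$$G/S^0=\bar G\times_{D/S}D/S^0.$$

The obstruction to lifting $Q_\pi$ to this group lies in the image of
$$H^1(F,D/S)\longrightarrow H^2(F,S/S^0).$$
The first group is $p$-primary torsion, since $D/S$ is a product of copies of $\mathbb G_m$ and groups $\mu_{p^n}$. The second is killed by an integer prime to $p$. So the obstruction vanishes, and Lemma 2.3 applies. ∎

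## 7. Proof of Theorem D

Put $\delta=\dim\operatorname{Lie}G-\dim G$. This invariant also appears in the lower bound of Tossici and Vistoli for essential dimension [TV].

### Lower bound

Let $E/F$ be a PV-field with group $G$. The torsor property gives $\dim_E\Omega_{E/F}=\dim\operatorname{Lie}G$ and $\operatorname{trdeg}(E/F)=\dim G$. By Cartier's equality [Ma, Thm. 26.10], the kernel of
$$E\otimes_F\Omega_{F/K}\longrightarrow\Omega_{E/K}$$
has dimension $\dim_E\Omega_{E/F}-\operatorname{trdeg}(E/F)=\delta$.

The $m$ first-order components of $\theta$ are linearly independent derivations of $F$ that extend to $E$. They give $m$ independent linear forms vanishing on this kernel. Hence
$$m+\delta\le\dim_F\Omega_{F/K}\le\operatorname{trdeg}(F/K).$$

### Construction

If $\delta=0$, then $G$ is smooth. Realise it over $K(t_1)$ by [MP2, Thm. 8.8], and adjoin variables $t_2,\dots,t_m$ with $\theta(t_i)=t_i+T_i$. From now on let $\delta\ge1$.

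**Step 1: a $G$-torsor $P\to Y$ with $P$ smooth and integral over $K$ and $\dim Y=\delta$.**

Embed $G$ in $\mathrm{GL}_n$, and let $\varpi:\mathrm{GL}_n\to X=\mathrm{GL}_n/G$ be the quotient map. Its differential has constant rank
$$c=n^2-\dim\operatorname{Lie}G=\dim X-\delta.$$
Embed an affine open subset of $X$ in an affine space. Let $Y$ be its intersection with a general affine subspace of codimension $c$, and put $P=\varpi^{-1}(Y)$.

Since $c<\dim X$, Bertini's irreducibility theorem [J, Thm. 6.3] shows that $P$ is irreducible. Since $d\varpi$ has rank $c$, the composite of $\varpi$ with a general linear map to $\mathbb A^c$ is generically smooth. So its general fibre $P$ is generically smooth of dimension $n^2-c$.

The smooth locus of $P$ is $G(K)$-stable, so it is the preimage of an open subset of $Y$. After shrinking $Y$, we may assume that $Y$ is affine and $P$ is smooth. By faithful flatness $Y$ is integral, and $\dim Y=n^2-c-\dim G=\delta$.

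**Step 2: the field.**

Put $L=K(Y)$, $R_L=K[P]\otimes_{K[Y]}L$ and $E_L=K(P)$. Write $\mathbf t=(t_1,\dots,t_m)$. Let $O\subset L[[\mathbf t]]$ be the ring of algebraic power series, that is, the henselisation of $L[\mathbf t]$ at the origin. Set
$$F=\operatorname{Quot}O,\qquad R_O=R_L\otimes_LO\subset E_L[[\mathbf t]],\qquad E=\operatorname{Quot}R_O.$$
Then $\operatorname{trdeg}(F/K)=m+\delta$, and the domain $R_L\otimes_LF$ defines a $G$-torsor over $F$.

Let $\theta$ be the iterative derivation that is trivial on $E_L$ and sends $t_i$ to $t_i+T_i$. It is equivariant, and its field of constants in $E$ is $E_L$.

**Step 3: automorphisms.**

Let $D$ be a $G$-invariant $K$-derivation of $K[P]$, and let $q=p^\ell$. We construct an equivariant $K[\mathbf t]$-automorphism $\sigma$ of $R_O$ that commutes with $\theta^{(\mathbf j)}$ for all $\mathbf j\in J_\ell$ and satisfies
$$\sigma(r)\equiv r+t_1^qD(r)\pmod{t_1^{2q}}\qquad(r\in R_L).\tag{4}$$

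For a $K[Y]$-algebra $A$, equivariant $K$-morphisms $P\times_Y\operatorname{Spec}A\to P$ are the $A$-points of the $Y$-scheme $(P\times_KP)/G$. This scheme is smooth over $Y$, because its pullback to $P$ is $P\times_KP\to P$.

Let $O'\subset L[[u]]$ be the henselisation of $L[u]$ at $u=0$. By Hensel's lemma, the equivariant homomorphism $r\mapsto r+uD(r)$ modulo $u^2$ lifts to an equivariant homomorphism $K[P]\to R_L\otimes_LO'$. Nonzero elements of $K[Y]$ map to units, so it extends to $R_L$.

Substitute $u=t_1^q$, and extend continuously and $K[[\mathbf t]]$-linearly to an endomorphism $\sigma$ of $R_L[[\mathbf t]]$. It is the identity modulo $t_1$, so it is an automorphism, and it restricts to an automorphism of $L[[\mathbf t]]$.

The subfield $\sigma(L)(\mathbf t)\subset F$ has transcendence degree $m+\delta$, so $F$ is algebraic over it. Hence $\sigma(O)=O$. Thus $\sigma$ induces a morphism of the torsor $\operatorname{Spec}R_O$ covering an automorphism of its base, and so it is an automorphism of $R_O$. It commutes with the required operators because $\sigma(R_L)\subset R_L[[t_1^q]]$.

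**Step 4: removing the extra constants.**

Let $\mathcal C$ consist of the conjugates $\tau^{-1}\theta\tau$, where $\tau$ runs through the equivariant $K[\mathbf t]$-automorphisms of $R_O$. We check the hypothesis of Lemma 2.4.

Suppose $f\in E\setminus K$ is constant for $\tau^{-1}\theta\tau$. Then $\tau(f)\in E_L\setminus K$. Since $E_L$ is finitely generated over the algebraically closed field $K$, we can write $\tau(f)=f_0^{p^e}$ with $f_0\in E_L$ and $df_0\ne0$.

The tangent bundle of $P$ is $G$-equivariant. By descent along $P\to Y$, it is generated by invariant derivations. Choose an invariant $D$ with $Df_0\ne0$, and take $\sigma$ from Step 3. By (4), $\sigma\tau(f)\notin E_L$. Hence $f$ is not constant for $(\sigma\tau)^{-1}\theta(\sigma\tau)$, which agrees with $\tau^{-1}\theta\tau$ to level $\ell$.

Lemma 2.4 now gives an iterative derivation $\theta_\infty$ on $E$ with constants $K$. It preserves $F$ and $R_L\otimes_LF$, and it is equivariant. It sends $t_i$ to $t_i+T_i$, so it is non-degenerate on $F$. By §2.1, $R_L\otimes_LF$ is a PV-ring with group $G$ over $(F,\theta_\infty)$. ∎

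## 8. Two obstructions over rational function fields

Let $K$ be algebraically closed, $m=1$ and $\theta(t)=t+T$. In both examples $G$ is connected, $S=G_{\rm red}$, and both $S$ and $\bar G$ are realisable over $F$. By Theorem C(2), $G$ is realisable over $F^{\rm sep}$. We show that it is not realisable over $F$.

### 8.1. The lifting condition is needed

By Theorem B(a), there is a PV-extension $F'=K(t,x,y)$ of $K(t)$ with group $\mathbb G_a^2$, acting by translations of $x$ and $y$. Put $F=K(t,x^p,y^p)$. Comparing degrees gives $F_{[1]}=F'$, so $\Gamma_1=\alpha_p^2$.

The group $\alpha_p^2$ acts by translations of $X$ and $Y$ on
$$M_p(K)=K\langle X,Y\rangle/(YX-XY-1,\ X^p,\ Y^p).$$
This embeds $\alpha_p^2$ in $\mathrm{PGL}_p$. Let $G$ be its preimage in $\mathrm{GL}_p$. Then $S=\mathbb G_m$ is admissible and $\bar G=\alpha_p^2$.

Every PV-torsor under $\alpha_p^2$ over $F$ is $\operatorname{Spec}F'$. After a $K$-linear change of $x,y$, the action is the standard one. The associated twist of $M_p$ is $(M_p(K)\otimes_KF')^{\alpha_p^2}$. It contains $\xi=X-x$ and $\eta=Y-y$, which satisfy
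$$\eta\xi-\xi\eta=1,\qquad\xi^p=-x^p,\qquad\eta^p=-y^p.$$

These relations define the central localisation of the Weyl algebra over $K(t)$, which is a division algebra of dimension $p^2$ over $F$. By dimension, it is the whole twist. A lift of the torsor to $G\subset\mathrm{GL}_p$ would split this algebra, by Hilbert 90. So $G$ is not realisable over $F$.

### 8.2. Admissibility is needed, even for split extensions

Let $p\ge3$ and $\beta\in\mathbb Z_p\setminus\mathbb Q$. Put $F'=K(t,w)$ with $\theta(w)=w(1+T/t)^\beta$, and let $F=K(t,w^p)$. Then $F'=F_{[1]}$ is a PV-extension of $F$ with group $\mu_p$ (compare [M3, §5]).

Let $N=\mathbb G_m\times\mathbb G_a=\operatorname{Spec}K[y^{\pm1},x]$. Define a derivation $D$ of $K[N]$ by
$$Dy=xy,\qquad Dx=x-x^p.$$
It is compatible with comultiplication. We have $D^nx=x-x^p$ for $n\ge1$, and Jacobson's formula gives $D^py=(x^p+D^{p-1}x)y=xy$. Thus $D^p=D$, and $D$ defines an action of $\mu_p$ on $N$ by group automorphisms. Let $G=N\rtimes\mu_p$, with this action given by right conjugation.

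**Proposition 8.1.** *The group $G$ is not realisable over $F$.*

*Proof.* Suppose that $R$ is a PV-ring with group $G$, and put $E=\operatorname{Quot}R$. Then $R^N=F'$. The $\mu_p$-action gives a derivation $\Delta$ of $R$ that commutes with $\theta$ and satisfies $\Delta^p=\Delta$. After scaling by an element of $\mathbb F_p^\times$, it equals $w\,\partial/\partial w$ on $F'$.

The $N$-torsor $\operatorname{Spec}R$ over $F'$ is trivial. So there is a unit $Y\in R$ whose $N$-coaction is $Y\otimes y$. Put $z=\Delta Y/Y$. Its coaction is $z\otimes1+1\otimes cx$ for some $c\in\mathbb F_p^\times$.

Write $z=\sum_{i=0}^{p-1}z_i$ with $\Delta z_i=iz_i$. The element $x=x^p+(x-x^p)$ has exactly one component of nonzero weight. Since $p\ge3$, there are therefore $i,j\in\{1,\dots,p-1\}$ with
$$z_i\in F',\qquad z_j\notin F'.$$
We show that $z_j$ is algebraic over $F'$. This is a contradiction, since $E/F'$ is purely transcendental.

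Fix $\ell$ and put $q=p^\ell$. The line $F'Y$ is an ID-module over $F'$. By §2.2, there is $g\in F'^\times$ with $Y/g\in R_\ell$. Hence $z-\Delta g/g$ and all its weight components lie in $R_\ell$.

Let $k=K(t)^{\rm sep}$, and work inside the ID-field $E^{\rm sep}$, whose constants are $K$. Factoring $g$ over $k$ gives a finite sum
$$\frac{\Delta g}{g}=\sum_{b\in k}n_b\,\frac{w}{w-b},\qquad n_b\in\mathbb F_p.$$
For $1\le a\le p-1$, the weight $a$ component of $w/(w-b)$ is
$$e_a(b)=\frac{w^ab^{p-a}}{w^p-b^p}.$$

Choose an integer $\beta_\ell\equiv\beta\pmod q$, and put $\xi=wt^{-\beta_\ell}$. Then $F'_\ell=K(t^q,\xi)$, so
$$z_i-\sum_bn_be_i(b)=\xi^i\psi(\xi^p)$$
for a rational function $\psi$ over $K(t^q)$.

Let $\Sigma\subset k$ be the finite set of poles of $z_i\in k(w)$. It does not depend on $\ell$. Suppose that $b\notin\Sigma$, $b\ne0$ and $n_b\ne0$, and put $\tilde b=bt^{-\beta_\ell}$. Then $\psi$ has a simple pole at $\tilde b^{\,p}$, with residue $-n_b\tilde b^{\,p-i}$.

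A simple pole of a rational function is separable over the coefficient field, and so is its residue. Since $\gcd(p,p-i)=1$, the element $\tilde b$ is separable over $K(t^q)$. Consequently
$$e_j(b)=\frac{\xi^j\,\tilde b^{\,p-j}}{\xi^p-\tilde b^{\,p}}\in(E^{\rm sep})_\ell.$$
Also $e_j(0)=0$. We conclude that
$$z_j-\sum_{b\in\Sigma}n_be_j(b)\in(E^{\rm sep})_\ell.$$

There are only finitely many tuples $(n_b)_{b\in\Sigma}$, so one of them occurs for infinitely many $\ell$. For that tuple, the displayed element is constant and lies in $K$. Hence $z_j\in k(w)$ is algebraic over $F'$. ∎
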